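# Logarithmic acceleration of a fractional kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kicked rotor whose kinetic energy is a Weyl derivative of order $1<\alpha<2$ absorbs negative momenta. Simulations have suggested that its survival probability decays algebraically while its mean momentum saturates at a direct current. We prove that these two properties are incompatible, whatever the parameters. For almost all values of the kick strength and the Planck constant, the mean momentum grows without bound as $(\ln t)^{1+o(1)}$. Upper and lower bounds on the survival probability are obtained as well. When the absorption is removed, the rotor is dynamically localized at every kick strength, for almost every Planck constant.

---

Fractional derivatives enter quantum mechanics as nonlocal kinetic terms [1], and a one-sided derivative makes the Hamiltonian non-Hermitian. Iomin [2] used this to quantize an open system, the fractional kicked rotor (FKR). Here we study its long-time behavior rigorously. The model is

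$$\hat H=\hat{\mathcal T}+\epsilon\cos x\sum_j\delta(t-j),\qquad \hat{\mathcal T}|n\rangle=\frac{(\tilde hn)^\alpha}{\alpha}|n\rangle ,\tag{1}$$

with $|n\rangle=e^{inx}/\sqrt{2\pi}$, $\epsilon,\tilde h>0$, $\alpha=2-\beta$, $0<\beta<1$, and $(-1)^{-\beta}=e^{-i\pi\beta}$. Put $\kappa=\epsilon/\tilde h$ and $\tau=\tilde h^{\alpha-1}/\alpha$. One period of the evolution is the contraction

$$U=e^{A}D,\qquad A=-i\kappa\cos x,\qquad D|n\rangle=d_n|n\rangle .\tag{2}$$

Here $d_n=e^{-i\tau n^\alpha}$ for $n\ge0$, while $|d_n|=e^{-\tau|n|^\alpha\sin\pi\beta}$ for $n<0$. As in [2], the state is $\psi_t=U^t|0\rangle$, with amplitudes $f_n(t)$. Its survival probability and mean momentum are

$$P(t)=\sum_n|f_n(t)|^2,\qquad \langle p(t)\rangle=\frac{\tilde h}{P(t)}\sum_n n|f_n(t)|^2 .\tag{3}$$

The simulations in [2] gave $\langle p\rangle\sim t^{0.35}$ and $P\sim t^{-0.71}$ at small $\tilde h$. At larger $\tilde h$ they gave $P\sim t^{-0.99}$ with a nearly constant momentum. It was concluded that localization forces $\langle p(t)\rangle\to\mathrm{const}$.

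For the ordinary rotor with absorbing boundaries, Casati, Maspero and Shepelyansky [3] argued that states at distance of order $\ln t$ from the boundary decay at time $t$, which gives $P\sim1/t$. This heuristic picture motivates our results. Rigorous work covers resonances of random chains [4] and localization of the closed ordinary rotor at small kicks [5]. Shi and Wen [6] recently proved localization at all couplings for a nearest-neighbor model of that rotor. We know of no rigorous long-time result for the FKR.

Write $L(t)=\ln t/\ln\ln t$, and let $0<\eta<1/4$ be arbitrary.

**Theorem 1.** *For all $\beta,\epsilon,\tilde h$ and all sufficiently large $t$,*

$$P(t)\le t^{-1/2+\eta}.\tag{4}$$

*At every sufficiently large $t$ for which $P(t)\ge\exp(-t^\eta)$,*

$$(\tfrac14-\eta)L(t)\le\langle p(t)\rangle/\tilde h\le2t^\eta .\tag{5}$$

Algebraic decay of $P$ therefore excludes both saturation and power-law acceleration. For typical parameters the condition on $P$ holds, and the lower bound in (5) is nearly exact.

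**Theorem 2.** *For every $\beta$, almost every $(\epsilon,\tilde h)$, and all sufficiently large $t$,*

$$(\tfrac14-\eta)\frac{\ln t}{\ln\ln t}\le\frac{\langle p(t)\rangle}{\tilde h}\le\ln t\,(\ln\ln t)^\eta ,\tag{6}$$

$$t^{-(\ln\ln t)^{1+\eta}}\le P(t)\le t^{-1/2+\eta}.\tag{7}$$

*More precisely,*

$$\langle p(t)\rangle\le\tilde hZ(t)L(t),\qquad P(t)\ge t^{-Z(t)},\tag{8}$$

*where the integral of $Z(t)\ge1$ over any compact set of parameters is bounded uniformly in $t$. In particular, $0<\liminf\langle p(t)\rangle/L(t)<\infty$.*

The unbounded growth is caused by the absorption, as the closed rotor shows.

**Theorem 3.** *Replace the kinetic energy by $|\tilde hn|^\alpha/\alpha$. For every $\beta$, every $\epsilon$ and almost every $\tilde h$, the spectrum of $U$ is pure point. For each $m$ and all large $|n|$,*

$$\sup_t|\langle n|U^t|m\rangle|\le|n|^{-\beta|n|/9}.\tag{9}$$

In the proofs, $c$ and $C$ are positive constants that may depend on the fixed parameters. The projector onto a set $I$ of levels is $\Pi_I$, and $\Pi_-=\Pi_{<0}$. For an interval $I$ we put $A_I=\Pi_IA\Pi_I$ and $U_I=e^{A_I}D$, acting on $\ell^2(I)$.

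The matrix $A$ is tridiagonal with $\|A\|\le\kappa$. Hence the part of a kick that connects two sets at distance $d$ has norm at most $e(d)=\sum_{j\ge d}\kappa^j/j!=d^{-(1+o(1))d}$. The loss in one period obeys

$$c\|\Pi_-u\|^2\le\|u\|^2-\|U_Iu\|^2\le\|\Pi_-u\|^2 .\tag{10}$$

We begin with tunneling at large momenta. The frequency $\omega(n)=\alpha\tau n^{1-\beta}$ changes appreciably only over $n^\beta$ levels, so the FKR locally resembles the solvable linear rotor [7]. We combine quantum averaging [8] with Combes–Thomas weights [9]. The weights can be taken to grow by a power of $n$ per level.

**Lemma 1.** *Fix $a,\eta>0$ and let $N$ be large. For every interval $I\supset[N,2N]$, all $N\le m\le n\le2N$ and all $0\le t\le N^a$,*

$$\|\Pi_{\ge n}U_I^t\Pi_{\le m}\|,\ \|\Pi_{\le m}U_I^t\Pi_{\ge n}\|\le N^{-\beta(n-m)+\eta N}.\tag{11}$$

*Proof.* Take a small $\zeta>0$ and an integer $Q$ with $\beta(\zeta Q-1)>a$. Choose $\gamma>0$ so that the frequencies satisfying $|1-e^{ik\omega}|\ge2\gamma$ for $1\le k\le Q$ fill at least a fraction $1-\zeta$ of the circle. Call a level $n\in[N+N^\beta,2N-N^\beta]$ *good* if $\omega(n)$ is such a frequency.

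One turn of $\omega(n)$ around the circle takes of order $N^\beta$ levels, at asymptotically constant speed. Thus $(m,n]$ contains at least $(1-\zeta)(n-m)-o(N)$ good levels.

Let $\Omega_\sigma$ be the complex $\sigma$-neighborhood of the good levels. Put $\rho=c_0N^\beta$, with $c_0<1/5$ so small that the functions

$$q_k(\nu)=e^{-i\tau[(\nu+k)^\alpha-\nu^\alpha]},\qquad0<|k|\le Q,$$

satisfy $|1-q_k|\ge\gamma$ on $\Omega_{4\rho}$.

Consider a band matrix $B$ with analytic diagonals $B_{\nu+k,\nu}=b_k(\nu)$, $|k|\le w_B$, and set $|B|_\sigma=\sum_k\sup_{\Omega_\sigma}|b_k|$. The diagonals of a commutator $[B,Y]$ are sums of terms

$$[b_k(\nu+l)-b_k(\nu)]\,y_l(\nu)-[y_l(\nu+k)-y_l(\nu)]\,b_k(\nu).$$

For any $\delta_B,\delta_Y>0$, Cauchy's estimate therefore gives

$$|[B,Y]|_\sigma\le\Big(\frac{w_Y}{\delta_B}+\frac{w_B}{\delta_Y}\Big)|B|_{\sigma+w_Y+\delta_B}\,|Y|_{\sigma+w_B+\delta_Y}.\tag{12}$$

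Let $X(s)$, $0\le s\le1$, be anti-Hermitian with $X(0)D=DX(1)$. Then $U_I=e^{X(1)}\tilde V(1)De^{-X(1)}$, where $\tilde V(s)=e^{-X(s)}e^{sA_I}e^{X(0)}$ has the anti-Hermitian generator

$$\tilde A(s)=\sum_{l\ge0}\frac{(-\operatorname{ad}X)^l}{l!}\Big(A_I-\frac{\dot X}{l+1}\Big).\tag{13}$$

Write $X=X_1+\dots+X_Q$, and assign order $j$ to $X_j$ and order one to $A$. Let $\tilde A_j$ be the part of (13) of order $j$. For $j\le Q$ it equals $F_j-\dot X_j$, where $F_j$ involves only $A,X_1,\dots,X_{j-1}$. We give $X_j$ zero main diagonal and the $k$th diagonal

$$X_{j,k}(s)=\int_0^sF_{j,k}\,ds'+\frac{q_k}{1-q_k}\int_0^1F_{j,k}\,ds'.\tag{14}$$

This satisfies the boundary condition and makes $\tilde A_j$ diagonal.

Apply (12) inductively, shrinking the domain by $\rho/Q$ at each order. We find that $X_j$ is anti-Hermitian, has width at most $j$, and obeys $|X_j|_{3\rho}+|\dot X_j|_{3\rho}\le C\rho^{1-j}$. To obtain an operator on $\ell^2(I)$, keep only the entries with both indices in $\Omega_{2\rho}$. This cutoff preserves anti-Hermiticity and the boundary condition.

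Each $\tilde A_j$ has width at most $j$. We claim that, whenever the closed interval between $m$ and $n$ contains a good level,

$$|(\tilde A_j)_{nm}|\le\rho\,(C/\rho)^j\qquad\text{for all }j\ge1 .\tag{15}$$

Indeed, $\tilde A_j$ has at most $2^j$ terms. Each is an $l$-fold commutator with coefficient at most $1/l!$ in modulus, where $l+1\le j\le Q(l+1)$.

If $j\le\rho/10$, the entry does not feel the cutoff. Apply (12) $l$ times, with $B=X_i$, $\delta_B=\rho/2$ and $\delta_Y=\rho/(2l)$, starting on $\Omega_{2\rho}$. The final domain contains $\Omega_\rho$. A commutator with $X_i$ multiplies the norm by at most $Cl\rho^{-i}$, and (15) follows from $l^l\le e^ll!$.

If $j>\rho/10$, operator norms bound the term by $C^{l+1}\rho^{l+1-j}/l!$. Now $l\ge c\rho$, so $\rho^l/l!\le C^l$, and (15) follows again.

Finally, put $r=\rho^{1-\zeta}$ and $\Phi|n\rangle=r^{g(n)}|n\rangle$, where $g(n)$ counts the good levels up to $n$. Conjugation by $\Phi$ changes only off-diagonal entries covered by (15), and these vanish for $j\le Q$. Hence

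$$\|\Phi^{\pm1}\tilde A\Phi^{\mp1}-\tilde A\|\le\sum_{j>Q}2j\rho\,(Cr/\rho)^j\le N^{-a}.$$

Since $\tilde A$ is anti-Hermitian, this gives $\|\Phi^{\pm1}\tilde V(1)\Phi^{\mp1}\|\le\exp(N^{-a})$. Also $\|\Phi^{\pm1}X\Phi^{\mp1}\|\le Cr$, and the contraction $D$ commutes with $\Phi$. Therefore $\|\Phi^{\pm1}U_I^t\Phi^{\mp1}\|\le e^{Cr}$ for $t\le N^a$.

The norms in (11) are thus at most $e^{Cr}r^{-[g(n)-g(m)]}$. Since $r=o(N)$, a sufficiently small $\zeta$ gives the result. ∎

On the negative side, $\|\Pi_{\le-n}\psi_s\|\le e^{-cn^\alpha}+e(n/2)$ for all $s$. Together with Lemma 1, this shows that for every $\eta>0$ and large $t$,

$$\|\Pi_{|m|\ge n}\psi_s\|\le e^{-9n}\qquad(n\ge t^\eta/2,\ \ s\le t+1).\tag{16}$$

The next estimate says that a state which loses little probability in two periods must be small near the absorbing region.

**Lemma 2.** *Let $u\in\ell^2(\mathbb Z)$ and $\delta(u)=\|\Pi_-u\|+\|\Pi_-Uu\|$. For $M\ge1$ and $0\le n\le M$,*

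$$|u_n|\le C^Mn!\,\big(M!\,\delta(u)+\|u\|/M!\big).\tag{17}$$

*Proof.* Put $v=\Pi_{\ge0}Du$. Then $|v_n|=|u_n|$ for $n\ge0$, and $\|\Pi_-e^Av\|\le\delta(u)$. With $S=e^{ix}$ and $\mu=-i\kappa/2$, we have $e^A=e^{\mu S}e^{\mu S^{-1}}$. Since $\Pi_-e^{-\mu S}=\Pi_-e^{-\mu S}\Pi_-$, it follows that $\|\Pi_-e^{\mu S^{-1}}v\|\le e^{\kappa/2}\delta(u)$.

The component of this vector at level $-j-1$ is

$$\sum_{m\ge0}\frac{\mu^{m+j+1}v_m}{(m+j+1)!}=\frac{\mu^{j+1}}{j!}\int_0^1(1-s)^jF(s)\,ds,\qquad F(s)=\sum_{m\ge0}\frac{v_m(\mu s)^m}{m!}.$$

On $[0,1]$, $F$ differs from its Taylor polynomial $F_M$ of degree $M$ by at most $C^M\|u\|/M!$. The moments $\int_0^1(1-s)^jF_M\,ds$ with $j\le M$ are therefore at most $C^M(M!\,\delta(u)+\|u\|/M!)$ in modulus.

Expand $F_M$ in the Legendre polynomials of $[0,1]$. Their coefficients in powers of $s$, or of $1-s$, are bounded by $C^M$. So the coefficients $v_n\mu^n/n!$ of $F_M$ obey the same bound as the moments, with a larger $C$. ∎

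*Proof of Theorem 1.* The matrix $DU^s$ is symmetric, so $|f_n(s)|=|\langle0|U^s|n\rangle|$ for $n\ge0$. By (10), $\sum_s\delta(U^s|n\rangle)^2\le C$. Apply (17) at level zero to $U^s|n\rangle$, with $M=\lfloor L(t)/4\rfloor$. Then $M!=t^{1/4+o(1)}$ and $C^M=t^{o(1)}$, so that

$$\sum_{s<t}|f_n(s)|^2\le t^{1/2+o(1)}$$

uniformly in $n\ge0$.

By (16), only levels $n\le t^{\eta/2}$ matter. By (10), all negative levels together contribute $O(1)$ to the sum over time. Since $P$ is nonincreasing,

$$tP(t)\le\sum_{s<t}P(s)\le t^{1/2+\eta/2+o(1)},$$

which proves (4).

Now let $K=\lceil t^\eta\rceil$ and suppose $P(t)\ge e^{-K}$. By (16), levels $|n|>K$ contribute $o(1)$ to $\langle p\rangle$. This gives the upper bound in (5).

For the lower bound we first show that $\psi_t$ decays slowly. Let $W=U_{[-K,K]}$, a matrix of size $k=2K+1$. By (16),

$$\|(U-W\Pi_{[-K,K]})\psi_s\|\le2e^{-9K/2}+2e(K/2).$$

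Summing over periods gives $\|\psi_s-W^s|0\rangle\|\le e^{-3K}$ for $s\le t+1$.

Put $\Gamma=K(\ln t)^2/t$. Let $E$ be the sum of the generalized eigenspaces of $W$ with $|\lambda|>1-\Gamma$. In Schur form, the contraction induced by $W$ on $\mathbb C^k/E$ is a diagonal matrix of norm at most $1-\Gamma$ plus a strictly triangular matrix of norm at most 2. Products containing $k$ strictly triangular factors vanish, so

$$\operatorname{dist}(W^t|0\rangle,E)\le k(2t)^ke^{-\Gamma(t-k)}\le e^{-3K}.$$

Thus $\psi_t$ and $\psi_{t+1}$ are within $2e^{-3K}$ of $v$ and $Wv$, respectively, for some $v\in E$.

The singular values of $W^2|_E$ are at most one, and their product is at least $(1-\Gamma)^{2k}$. Hence $\|v\|^2-\|W^2v\|^2\le4k\Gamma\|v\|^2$. By (10),

$$\delta(\psi_t)\le t^{-1/2+\eta+o(1)}\sqrt{P(t)}.\tag{18}$$

Insert (18) into (17), with $M=\lfloor(\frac14-\frac\eta2)L(t)\rfloor$. This gives

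$$|f_n(t)|\le t^{-\eta/4+o(1)}\sqrt{P(t)}\qquad\text{for }0\le n\le(\tfrac14-\tfrac{3\eta}4)L(t).$$

These levels carry a vanishing fraction of the surviving probability. The levels $-K\le n<0$ have vanishing weight and first moment, because $K\delta(\psi_t)^2/P(t)\to0$. The lower bound in (5) follows. ∎

To reach exponentially long times, we must exclude resonant tunneling between distant groups of levels. Removing such double resonances is a standard step in localization theory [10]. As in [6], we use transversality of eigenvalue branches.

**Lemma 3.** *Let $b=\beta/40$. For every $\epsilon$, almost every $\tilde h$, all large $N$ and all $t\ge1$,*

$$\|\Pi_{\ge N}U^t\Pi_{\le0}\|,\ \|\Pi_{\le0}U^t\Pi_{\ge N}\|\le t^2N^{-bN}.\tag{19}$$

*Proof.* Fix $\epsilon$ and use $\tau$, in a compact interval, as the parameter. The unitary matrices $U_{[N,2N]}$ and $U_{[3N,6N]}$ depend analytically on $\tau$. Their eigenvalues $e^{-i\vartheta}$ and eigenvectors $v$ can therefore be chosen analytic [11], and

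$$d\vartheta/d\tau=\sum_n|n|^\alpha|v_n|^2+O(1).$$

The difference between an eigenphase of the second matrix and one of the first thus has derivative between $cN^\alpha$ and $CN^\alpha$. The two eigenvalues are within $2N^{-4}$ of each other on a set of measure $O(N^{-4})$. There are $O(N^2)$ pairs. By the Borel–Cantelli lemma, for almost every $\tau$ the two spectra are $2N^{-4}$ apart for all large $N$.

Consequently, each $z$ with $|z|\le2$ is at least $N^{-4}$ from the spectrum of $U_J$, where $J=[M,2M]$ and $M$ is either $N$ or $3N$. Expand

$$G(z)=(z-U_J)^{-1}=\tfrac19(z-U_J)^\dagger\sum_{j\ge0}\big[1-\tfrac19(z-U_J)(z-U_J)^\dagger\big]^j .$$

The terms with $j\ge N^{10}$ sum to $O(N^8e^{-N^2/9})$. The others form a Laurent polynomial in $U_J$ whose degree and coefficients are at most $N^{10}$. Lemma 1 therefore gives $|G_{nm}(z)|\le M^{-\beta|n-m|+o(M)}$.

Let $R=\Pi_JU-U_J\Pi_J$. Its $m$th row has norm at most $2e(d)$, where $d$ is the distance from $m$ to the complement of $J$. Take $n$ in the middle third of $J$. For each $m$, either $d\ge M/6$ or $|n-m|\ge M/6$. Hence

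$$\sum_{m\in J}\sup_z|G_{nm}(z)|\,\|\langle m|R\|\le\chi_M,\qquad\chi_M=M^{-(\beta/6-o(1))M},\tag{20}$$

where the supremum runs over the $z$ just described.

Now take $|z|=1+1/t$ and a unit vector $\varphi$ supported on one side of $J$. Put $u=(z-U)^{-1}\varphi$, so that $\|u\|\le t$ and $\Pi_Ju=GRu$. By (20), the part of $u$ in the middle third of $J$ has norm at most $t\chi_M$. Here and below, powers of $M$ are absorbed into $\chi_M$.

Let $\Pi$ project onto the half-line that starts at the center of $J$ and points away from the support of $\varphi$. Then

$$(z-\Pi U\Pi)\Pi u=\Pi U(1-\Pi)u .$$

The right side has norm at most $t\chi_M+te(M/6)$. Therefore $\|\Pi u\|\le t^2\chi_M$.

Insert this bound into $U^t=(2\pi i)^{-1}\oint z^t(z-U)^{-1}dz$. The propagator between $n\le0$ and $n>6N$ is then at most $t^2N^{-(\beta/6-o(1))N}$ in either direction. Rescaling $N$ gives (19). ∎

*Proof of Theorem 3.* Lemma 1 also holds for the closed rotor, and so does its mirror image. Take $J=[3N,6N]$ and $J_0=[-2N,2N]$. The eigenphase argument above separates the spectra of $U_J$ and $U_{J_0}$ by $2N^{-4}$.

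Let $\Sigma$ be the set of points of the unit circle at least $N^{-4}$ from the spectrum of $U_J$. Since $U$ is now unitary, the identity $G(z)(z-U_J)=1$ and the functional calculus give

$$\langle n|\mathbf 1_\Sigma(U)=\sum_{j\in J}\langle j|R\,(\mathbf 1_\Sigma G_{nj})(U).$$

By (20), this has norm at most $N^{-(\beta/2-o(1))N}$ for $4N\le n\le5N$.

Every point outside $\Sigma$ is at least $N^{-4}$ from the spectrum of $U_{J_0}$. Repeat the argument in $J_0$ for the fixed level $m$. Lemma 1 controls the terms with $|j|\ge3N/2$, and the row bound on $R$ controls the others. This gives the same bound for $\|(1-\mathbf 1_\Sigma(U))|m\rangle\|$.

The sum of these two norms bounds $|\langle n|U^t|m\rangle|$ for every $t$. Choosing $N=\lfloor n/4\rfloor$ proves (9) for positive $n$, and parity gives negative $n$. The orbit of every basis vector is thus precompact, so the spectrum is pure point. ∎

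We return to the open rotor. It remains to show that the particular state $|0\rangle$ populates long-lived modes. Upper bounds on tunneling cannot give this, since different paths might cancel. We show instead that the first $k$ iterates are quantitatively independent, using subharmonicity in the parameters in the spirit of Herman [12].

**Lemma 4.** *Let $\Delta_k=\det[f_n(s)]_{0\le n,s<k}$ and $\ln^-x=\max(0,-\ln x)$. On every compact rectangle in $\kappa,\tau>0$,*

$$\iint\ln^-|\Delta_k|\,d\kappa\,d\tau\le Ck^2\ln k\qquad(k\ge2).\tag{21}$$

*Proof.* Recall that $\mu=-i\kappa/2$. At the lowest order in $\mu$, only increasing paths lead from $0$ to $n$. Thus

$$f_n(s)=\mu^n\langle n|T^s|0\rangle+O(\mu^{n+1}),$$

where $T$ is triangular, with $T_{nm}=d_m/(n-m)!$ for $n\ge m\ge0$. Hence $\tilde\Delta(\kappa)=\mu^{-k(k-1)/2}\Delta_k$ is entire, and $\tilde\Delta(0)=\det\langle n|T^s|0\rangle$.

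Replace the column $T^s|0\rangle$ by $\prod_{m<s}(T-d_m)|0\rangle$. The determinant is unchanged, and the Cayley–Hamilton theorem shows that the matrix becomes triangular. For real $\tau$ we obtain

$$|\tilde\Delta(0)|=\prod_{n=1}^{k-1}|\Lambda_n|,\qquad\Lambda_n=d_n^{1-n}\langle n|\prod_{m<n}(T-d_m)|0\rangle .$$

Suppose first that the $d_m$ are distinct. Let $\xi$ be the left eigenvector of $T$ with eigenvalue $d_n$, supported on $m\le n$, with $\xi_n=1$. The matrix element in $\Lambda_n$ equals $\xi_0\prod_{m<n}(d_n-d_m)$, and

$$(d_n-d_m)\xi_m=d_m\sum_{j>m}\frac{\xi_j}{(j-m)!}.$$

Iterating this recursion gives

$$\Lambda_n=\sum_{\mathcal S\subset\{1,\dots,n-1\}}\frac1{\mathcal S!}\prod_{m\in\mathcal S}x_m\prod_{\substack{0<m<n\\ m\notin\mathcal S}}(1-x_m),\qquad x_m=e^{i\tau(n^\alpha-m^\alpha)}.\tag{22}$$

Here $\mathcal S!$ is the product of the factorials of the successive gaps in $\{0\}\cup\mathcal S\cup\{n\}$. By analyticity, (22) holds for all complex $\tau$.

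For $\operatorname{Im}\tau\ge0$ we have $|x_m|\le1$, and hence $|\Lambda_n|\le3^n$. At $\tau=i$ every term of (22) is positive. The empty set alone gives

$$\Lambda_n(i)\ge\frac1{n!}\prod_{j\ge1}(1-e^{-j}).$$

The Poisson inequality for bounded analytic functions now yields

$$\frac1\pi\int_{\mathbb R}\frac{\ln^-|\Lambda_n(\tau)|}{1+\tau^2}\,d\tau\le\ln n!+Cn .$$

Summing over $n$ gives $\int\ln^-|\tilde\Delta(0)|\,d\tau\le Ck^2\ln k$ on bounded intervals.

To pass to $\kappa\in[\kappa_1,\kappa_2]$, fix a real $\tau$ and take $\kappa_3>\max(2,\kappa_2)$. For complex $\kappa$ we have $\|\psi_s\|\le e^{|\kappa|s}$. Hadamard's inequality and the maximum principle show that the subharmonic function $\ln|\tilde\Delta|-\kappa_3k^2$ is nonpositive on $|\kappa|\le\kappa_3$.

Slit this disk along $[\kappa_1,\kappa_2]$. The harmonic measure seen from zero has density bounded below on the slit. Therefore

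$$\int_{\kappa_1}^{\kappa_2}\ln^-|\tilde\Delta|\,d\kappa\le C\big(k^2+\ln^-|\tilde\Delta(0)|\big).$$

Restoring the power of $\mu$ costs $O(k^2)$. Integration over $\tau$ completes the proof. ∎

*Proof of Theorem 2.* The change of variables $(\epsilon,\tilde h)\mapsto(\kappa,\tau)$ is a diffeomorphism. Put $Z_k=\ln^-|\Delta_k|/(k^2\ln k)$. By (21), Markov's inequality and the Borel–Cantelli lemma, for almost all parameters

$$Z_{2^j}\le j^{1+\eta/2}\qquad\text{for all large }j.\tag{23}$$

Fix parameters for which (19) and (23) hold. Let $k=k(t)$ be the least power of two exceeding $15L(t)/b$.

The $k\times k$ matrix $[f_n(s)]$ has norm at most $\sqrt k$. Its $(k/2)$th largest singular value $\sigma$ therefore satisfies

$$\sigma\ge k^{-1/2}|\Delta_k|^{2/k}\ge k^{-1/2-2kZ_k}.$$

In the span of the leading $k/2$ right singular vectors, choose a unit vector $(a_s)$ such that $v=\sum_{s<k}a_s\psi_s$ vanishes on $|n|\le k/5$. This is possible because fewer than $k/2$ conditions are imposed. Split $v=v_++v_-$ according to the sign of $n$. Then $\|v_+\|\ge\sigma$ and $\|v_-\|\le\sqrt k$.

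The negative part is absorbed at once. By (23) and $\alpha>1$,

$$\|Uv_-\|\le\sqrt k\,e^{-ck^\alpha}\le\sigma/4 .$$

The positive part survives until time $t$. By (10), (19) and the choice of $k$,

$$\|v_+\|^2-\|U^tv_+\|^2\le t^5(k/5)^{-2bk/5}\|v_+\|^2=o(1)\|v_+\|^2 .$$

Thus $\|U^tv\|\ge\sigma/2$. On the other hand, $U^tv=\sum_sa_s\psi_{t+s}$ has norm at most $\sqrt{kP(t)}$. Since $k\ln k=O(\ln t)$, we conclude that

$$P(t)\ge\frac{\sigma^2}{4k}\ge t^{-C(1+Z_k)}.\tag{24}$$

Now take $N=\lceil C'(1+Z_k)L(t)\rceil$ with $C'$ large. By (19) and (24),

$$\sum_{n\ge N}n|f_n(t)|^2\le t^4N^{-bN}\le P(t).$$

Hence $\langle p(t)\rangle\le\tilde h(N+1)$. This proves (8) with $Z(t)=C''(1+Z_{k(t)})$, where $C''$ depends only on $\beta$.

The integral bound on $Z$ follows from (21), and Fatou's lemma gives $\liminf Z(t)<\infty$ almost everywhere. By (23), $Z(t)\le(\ln\ln t)^{1+\eta}$ for large $t$. This gives the upper bound in (6) and the lower bound in (7). The latter verifies the hypothesis of Theorem 1, which supplies the remaining two bounds. ∎

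These results are asymptotic. The averaging in Lemma 1 requires $p\gg\epsilon^{1/\beta}$, which for the small $\beta$ used in [2] is far beyond the simulated range. The theorems therefore leave the finite-time data of [2] intact, but they rule out extrapolating those data to a direct current with algebraic decay. Two questions remain open: whether $Z(t)$ can be replaced by a constant at all large times, and whether $P(t)$ has the decay exponent one predicted in [3], which is consistent with (7).

The closed fractional rotor is thus localized, while its open version keeps accelerating for almost all parameters. Absorption empties the levels near the boundary, and the surviving probability is carried by ever more distant states that decay ever more slowly. The resulting mean momentum is $(\ln t)^{1+o(1)}$.

---

[1] N. Laskin, Chaos **10**, 780 (2000); B. J. West, M. Bologna, and P. Grigolini, *Physics of Fractal Operators* (Springer, New York, 2002).

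[2] A. Iomin, Phys. Rev. E **75**, 037201 (2007); arXiv:nlin/0609036.

[3] G. Casati, G. Maspero, and D. L. Shepelyansky, Phys. Rev. Lett. **82**, 524 (1999).

[4] F. Klopp, *Resonances for large one-dimensional "ergodic" systems*, arXiv:1210.1000.

[5] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[6] Y. Shi and L. Wen, *All coupling Anderson localization in the quantum kicked rotor model*, arXiv:2611.18320.

[7] D. R. Grempel, S. Fishman, and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).

[8] G. Nenciu, Ann. Inst. H. Poincaré A **67**, 411 (1997); D. Bambusi, B. Grébert, A. Maspero, and D. Robert, arXiv:1706.09708.

[9] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[10] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989). For the passage to dynamical localization, see D. Damanik and P. Stollmann, Geom. Funct. Anal. **11**, 11 (2001).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.

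[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
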